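\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\vp}{\varphi}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcO}{\mathcal{O}}

\title{\bf A Splitting Proof of the Existence of Strong Solutions to SPDE of Gradient Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Gess's theorem on analytically strong solutions to stochastic partial differential equations (SPDE) whose drift is the subdifferential of a quasi-convex function and whose noise is multiplicative. The solution is the limit of a recursion that alternates a resolvent step with a noise step. One inequality for each step yields the energy estimate, and the estimate that gives uniqueness also gives convergence. The regularization of square integrable initial data follows by Fubini's theorem. No hypothesis is added, and two coercivity hypotheses are seen to be redundant.
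\end{abstract}

\noindent{\bf Mathematics Subject Classification}: Primary: 60H15. Secondary: 47H05, 60H35.

\section{Introduction}

We give a new proof of the main theorem of Gess \cite{G12} on the equation
\begin{equation}\label{eq:spde}
  dX_t=-\partial\vp(X_t)\,dt+B_t(X_t)\,dW_t,\qquad t\in[0,T],
\end{equation}
in a Hilbert space $H$. Here $\vp$ is quasi-convex, meaning that it becomes convex when a multiple of the squared norm is added. The theorem states that, for sufficiently regular noise, every initial condition of finite expected energy gives rise to a unique solution whose drift is square integrable in $H$. We prove it in its full generality, together with the two results of \cite{G12} on initial conditions that are only square integrable.

Let us describe the earlier work. Formally, the regularity comes from It\^o's formula for $\vp(X_t)$, but $\vp$ may be infinite on a dense subset of $H$. In \cite{G12} this is overcome by a Galerkin method in which the data are replaced by best approximations with respect to the energy. Additive noise is treated first, and the weak limit of the drifts is identified through the subdifferential of an integral functional. Multiplicative noise then requires a fixed point argument on sublevel sets of that functional, and the regularization of the initial condition requires a further, time-weighted Galerkin estimate. Gess and R\"ockner \cite{GR17} obtain strong solutions of particular degenerate equations by non-degenerate approximation. Scarpa and Stefanelli \cite{SS21} prove an It\^o formula for $\vp$ by Moreau--Yosida approximation. They assume strong monotonicity and a bounded second derivative, which force $\vp$ to grow quadratically. We know of no other proof under the hypotheses of \cite{G12}.

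The idea of our proof is to let drift and noise act in turn. On a time interval $[t,t+h]$ we perform the two steps
\[
  z\ \longmapsto\ y=(I+h\partial\vp)^{-1}z\ \longmapsto\ y+\int_t^{t+h}B_r(y)\,dW_r .
\]
The subgradient inequality controls the energy in the first step and produces the dissipation $\frac h2\|\partial\vp(y)\|^2$. The second step has no drift. Its effect on the expected energy can therefore be bounded in finite dimensions, and the bound extends by Fatou's lemma, with no nonlinear term to identify. Iterating the two bounds gives the a priori estimate. The iterates are the grid values of an adapted It\^o process, so the usual uniqueness computation shows that they converge as $h\to0$. Multiplicative noise is handled directly, and no auxiliary stochastic equation has to be solved.

Several ingredients are borrowed. The recursion is the split-step backward Euler method of Higham, Mao and Stuart \cite{HMS02}, who also observed that it is an explicit Euler method for a modified equation. Time discretizations of monotone stochastic equations are analysed, for example, in \cite{GM05,KLL18,EKKL22}. The inequality for the first step is the basic estimate for minimizing movements \cite{AGS08}. The Cauchy argument follows the deterministic one for Yosida approximations \cite{B73}, and the limit is identified by Minty's device \cite{M62}. The maps $\pi_n$ in Lemma \ref{lem:noise} are an elementary substitute for the weighted best approximations of \cite{G12}. Our contribution is the observation that, under Gess's hypotheses, the splitting by itself delivers the energy estimate. No result of \cite{G12} is used in the proofs.

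Section \ref{sec:setup} contains the hypotheses and the statements. The main theorem is proved in Section \ref{sec:proof}, and general initial conditions are treated in Section \ref{sec:limit}. Section \ref{sec:appl} comments on applications.

\section{Setup and Main Results}\label{sec:setup}

The setting is that of \cite[Section 2]{G12}, in the version of April 2011. Let $H$ and $U$ be separable Hilbert spaces, and write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $H$. A reflexive Banach space $V$ is continuously and densely embedded both in $H$ and in a Banach space $S$, with $\|\cdot\|_V\le C(\|\cdot\|_S+\|\cdot\|)$. We are given an orthonormal basis $(e_k)$ of $H$ whose span $V_0$ is a dense subspace of $V$, and we put $H_n=\operatorname{span}\{e_1,\dots,e_n\}$.

The process $W$ is a cylindrical Wiener process on $U$, defined on a complete probability space with normal filtration $(\mcF_t)$. The map $B:[0,T]\times\Omega\times H\to L_2$ is progressively measurable, where $L_2=L_2(U,H)$ is the space of Hilbert--Schmidt operators. We write $\mcH$ for the Hilbert space of progressively measurable elements of $L^2([0,T]\times\Omega;H)$. For processes, ``a.e.'' refers to $dt\otimes\mathbb P$.

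\begin{itemize}
\item[(A1)] The functions $\vp:S\to\R$ and $\tilde\vp:S\to[0,\infty)$ are continuous. The latter is convex, has bounded sublevel sets, and satisfies $\tilde\vp(2x)\le C\tilde\vp(x)$. Moreover, $\tilde\vp(x_n)\to0$ implies $x_n\to0$ in $S$. With $g:=\tilde\vp+\frac12\|\cdot\|^2$ and constants $C_1>0$, $C_2\in\R$,
\[ C_1\tilde\vp-C_2\le\vp\le C_2(g+1)\quad\text{on }V. \]
\end{itemize}
We regard $\vp$ and $g$ as functions on $H$, equal to $+\infty$ outside $V$. Fix exponents $1=p_0\le p_1\le\dots\le p_\ell$ and an orthonormal basis $(\tilde e_k)$ of $U$, padded with zeros if $\dim U<\infty$. For a sequence $w=(w_k)_{k\in\N}$ in $H$ and for $\sigma\in L_2$ let
\[
  N(w):=\sum_{i=0}^{\ell}\Big(\sum_{k=1}^\infty g(w_k)^{1/p_i}\Big)^{p_i},\qquad N(\sigma):=N\big((\sigma\tilde e_k)_{k\in\N}\big).
\]
\begin{itemize}
\item[(A2)] On $V$, $\vp$ has a hemicontinuous Gateaux derivative $D\vp$. On each $H_n$ it is of class $C^2$, and there is a constant $C$, independent of $n$, such that
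\[ \sum_k D^2\vp(x)(w_k,w_k)\le C\big(1+\vp(x)+N(w)\big),\qquad x,w_1,w_2,\ldots\in H_n. \]
\item[(A3)] The function $\vp_\lambda:=\vp+\frac\lambda2\|\cdot\|^2$ is convex for some $\lambda\ge0$.
\item[(A5)] $\|B_t(v)-B_t(w)\|_{L_2}^2\le c\|v-w\|^2$ for $v,w\in V$.
\item[(A6)] $N(B_t(v))\le C(f_t+\vp(v)+\|v\|^2)$ for $v\in V$, with an adapted $f\in L^1([0,T]\times\Omega)$.
\end{itemize}
We may and do assume $\lambda\ge1$ and $f\ge0$, and we set $F:=\E\int_0^Tf_t\,dt$.

\begin{remark}
We have kept the labels of \cite{G12}, where two more conditions appear:
\[
 \text{\rm(A4)}\ \ -2D\vp(v)v\le C(1+\|v\|^2),\qquad
 \text{\rm(A4$'$)}\ \ -2D\vp(v)v\le C(1+\|v\|^2)-C'\vp(v)
\]
for $v\in V$, with $C'>0$. Both hold automatically, since $\vp$ is bounded below and {\rm(A3)} gives $D\vp(v)v\ge\vp(v)-\vp(0)-\frac\lambda2\|v\|^2$.
\end{remark}

Let $\partial\vp(v):=\partial\vp_\lambda(v)-\lambda v$, with the subdifferential taken in $H$. Its domain $\mcD(\partial\vp)$ lies in $V$. It is single-valued there, because $\vp$ is Gateaux differentiable on the dense subspace $V$.

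\begin{definition}
A strong solution of \eqref{eq:spde} is an adapted $X\in L^2(\Omega;C([0,T];H))$ such that $X\in\mcD(\partial\vp)$ a.e., $\partial\vp(X)\in\mcH$, and almost surely
\[ X_t=X_0-\int_0^t\partial\vp(X_r)\,dr+\int_0^tB_r(X_r)\,dW_r\qquad\text{for all }t\in[0,T]. \]
\end{definition}

In \cite{G12}, $\partial\vp$ is extended by zero and the condition $X\in\mcD(\partial\vp)$ a.e.\ is left implicit. It is needed: otherwise, for $B=0$, every constant path outside $\mcD(\partial\vp)$ would count as a solution.

\begin{theorem}\label{thm:main}
Assume {\rm(A1)--(A3), (A5), (A6)}. Let $X_0\in L^2(\Omega,\mcF_0;H)$ with $\E\vp(X_0)<\infty$. Then \eqref{eq:spde} has exactly one strong solution starting from $X_0$, and
\begin{equation}\label{eq:energy}
 \sup_{t\le T}\E\big(|\vp(X_t)|+\|X_t\|^2\big)+\|\partial\vp(X)\|_\mcH^2\le C\big(1+\E|\vp(X_0)|+\E\|X_0\|^2+F\big).
\end{equation}
Any two strong solutions $X,X'$, with arbitrary initial conditions, satisfy
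\begin{equation}\label{eq:lip}
 \E\sup_{t\le T}\|X_t-X'_t\|^2\le C\,\E\|X_0-X_0'\|^2.
\end{equation}
\end{theorem}

For initial conditions of infinite energy, two weaker notions of solution are used.

\begin{definition}
Let $X\in L^2(\Omega;C([0,T];H))$ be adapted. It is a limit solution if it is the limit in this space of a sequence of strong solutions. It is a strong solution on $(0,T]$ if its restriction to $[s,T]$ is a strong solution on that interval for every $s\in(0,T)$.
\end{definition}

\begin{theorem}\label{thm:limit}
Under the hypotheses {\rm(A1)--(A3), (A5), (A6)}, exactly one limit solution starts from each $X_0\in L^2(\Omega,\mcF_0;H)$, and \eqref{eq:lip} holds for limit solutions.
\end{theorem}

\begin{theorem}\label{thm:reg}
The limit solution $X$ of Theorem \ref{thm:limit} is the only strong solution on $(0,T]$ that starts from $X_0$, and
\[ \E\int_0^T\big(|\vp(X_t)|+\|X_t\|^2+t\,\|\partial\vp(X_t)\|^2\big)\,dt\le C\big(1+\E\|X_0\|^2+F\big). \]
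\end{theorem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Constants $C$ depend only on the constants in the hypotheses and on an upper bound for $T$. From stochastic calculus we use It\^o's isometry, the Burkholder--Davis--Gundy inequality, and It\^o's formula in finite dimensions and for $\|\cdot\|^2$ on $H$; see \cite{DPZ92}. From convex analysis we use that $(I+\tau\partial\psi)^{-1}$ is an everywhere defined $1$-Lipschitz map when $\tau>0$ and $\psi$ is proper, convex and lower semicontinuous (l.s.c.) on $H$; see \cite[Chapter II]{B73}.

\subsection{Preliminaries}

We measure energy by the convex function $\psi:=\vp_\lambda+|C_2|+1$. By (A1),
\begin{equation}\label{eq:psi}
  1+\tfrac12\|\cdot\|^2\le\psi,\qquad |\vp|\le C\psi,\qquad C^{-1}(1+g)\le\psi\le C(1+g).
\end{equation}
The sublevel sets of $\psi$ are convex, closed and bounded in $V$. They are thus weakly compact in $V$ and closed in $H$, so $\psi$ is l.s.c.\ on $H$. For the same reason closed balls of $V$ are closed in $H$. As $V$ is separable, its Borel sets are Borel in $H$.

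By (A6), $g(B_t(0)\tilde e_k)\to0$ as $k\to\infty$, and (A1) then forces $g(0)=0$. Since $p_0=1$, we have $\sum_k\|w_k\|^2\le2\sum_kg(w_k)\le2N(w)$. Hence (A2) and (A6) provide a constant $K>0$ with
\begin{align}
  \sum_kD^2\psi(x)(w_k,w_k)&\le K\big(\psi(x)+N(w)\big), && x,w_k\in H_n,\label{eq:hess}\\
  \tfrac12\|B_t(v)\|_{L_2}^2\le N(B_t(v))&\le K\big(f_t+\psi(v)\big), && v\in V.\label{eq:NB}
\end{align}
The second line at $v=0$ and (A5) give
\begin{equation}\label{eq:growth}
  \|B_t(v)\|_{L_2}^2\le C(1+f_t+\|v\|^2),\qquad v\in V.
\end{equation}

Since $\partial\vp+\lambda I=\partial\psi$ is monotone,
\begin{equation}\label{eq:mono}
  (\partial\vp(x)-\partial\vp(y),x-y)\ge-\lambda\|x-y\|^2,\qquad x,y\in\mcD(\partial\vp).
\end{equation}
For $0<h<1/\lambda$, the equation $y+h\partial\vp(y)=z$ reads $(1-\lambda h)y+h\partial\psi(y)=z$. It therefore has a unique solution $y=J_hz$ for every $z\in H$, and $J_h:H\to H$ is Lipschitz.

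\subsection{The two steps}

\begin{lemma}[Drift step]\label{lem:drift}
If $0<h\le1/(2\lambda^2)$ and $z\in H$, then
\[ \psi(J_hz)+\frac h2\|\partial\vp(J_hz)\|^2\le e^{2\lambda^2h}\,\psi(z). \]
\end{lemma}

\begin{proof}
Put $y=J_hz$ and $a=\partial\vp(y)$, so that $z-y=ha$ and $\partial\psi(y)=a+\lambda y$. The subgradient inequality, Young's inequality and \eqref{eq:psi} give
\[
 \psi(z)\ge\psi(y)+h(a+\lambda y,a)\ge\psi(y)+\frac h2\|a\|^2-\frac{\lambda^2h}2\|y\|^2\ge(1-\lambda^2h)\Big(\psi(y)+\frac h2\|a\|^2\Big).
\]
It remains to note that $1-x\ge e^{-2x}$ for $0\le x\le\frac12$.
\end{proof}

\begin{lemma}[Noise step]\label{lem:noise}
Let $s<t$, let $\xi$ be an $\mcF_s$-measurable random variable in $H$ with $\E\psi(\xi)<\infty$, and let $\sigma$ be a progressively measurable process in $L_2$ with $\E\int_s^tN(\sigma_r)\,dr<\infty$. Then
\begin{equation}\label{eq:noise}
 \E\,\psi\Big(\xi+\int_s^t\sigma_r\,dW_r\Big)\le e^{K(t-s)}\Big(\E\psi(\xi)+K\,\E\int_s^tN(\sigma_r)\,dr\Big).
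\end{equation}
\end{lemma}

\begin{proof}
Write $M_r=\xi+\int_s^r\sigma_u\,dW_u$. Suppose first that $\xi$ and all $\sigma\tilde e_k$ take values in one $H_m$, and that only finitely many of the processes $\sigma\tilde e_k$ are non-zero. It\^o's formula in $H_m$ and \eqref{eq:hess} yield
\[ e^{-K(r-s)}\psi(M_r)\le\psi(\xi)+\frac K2\int_s^rN(\sigma_u)\,du+L_r, \]
where $L$ is a local martingale with $L_s=0$. As $\psi\ge0$, localization and Fatou's lemma give \eqref{eq:noise}, with $K/2$ in place of $K$ in front of the last integral.

For the general case, choose a sequence $(v_j)$ in $V_0$ that is dense in $V$, with $v_1=0$. Given $v\in V$, consider the points $v_j$ with $j\le n$ and $g(v_j)\le2g(v)$; the point $v_1$ is always among them. Let $\pi_nv$ be the one nearest to $v$ in $V$, taking the least index in case of a tie. Then $\pi_n$ is Borel, its range is a finite subset of $V_0$, and
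\[ g(\pi_nv)\le2g(v),\qquad \pi_nv\to v\ \text{ in }V. \]
Indeed, $\pi_n0=0$. For $v\ne0$ we have $g(v)>0$, so by continuity of $g$ every $v_j$ close to $v$ satisfies the constraint.

Our assumptions imply $\xi\in V$ a.s.\ and $\sigma\tilde e_k\in V$ a.e. Set $\xi^n=\pi_n\xi$, and set $\sigma^n\tilde e_k=\pi_n(\sigma\tilde e_k)$ for $k\le n$ and $\sigma^n\tilde e_k=0$ for $k>n$. The first case applies to $(\xi^n,\sigma^n)$, and $N(\sigma^n)\le2N(\sigma)$. Thus the corresponding process $M^n$ satisfies
\[ \E\psi(M^n_t)\le e^{K(t-s)}\Big(\E\psi(\xi^n)+K\,\E\int_s^tN(\sigma_r)\,dr\Big). \]
We have $\psi(\xi^n)\le C\psi(\xi)$ by \eqref{eq:psi}, and $\|(\sigma^n-\sigma)\tilde e_k\|^2\le12\,g(\sigma\tilde e_k)$ with $\sum_kg(\sigma\tilde e_k)\le N(\sigma)$. Since $\psi$ is continuous on $V$, dominated convergence gives
\[ \E\psi(\xi^n)\to\E\psi(\xi),\qquad \E\int_s^t\|\sigma^n_r-\sigma_r\|_{L_2}^2\,dr\to0. \]
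Hence $M_t^n\to M_t$ in $H$ almost surely along a subsequence. Lower semicontinuity of $\psi$ and Fatou's lemma give \eqref{eq:noise}.
\end{proof}

\subsection{Construction of the solution}

Call $(Z,Y)$ an \emph{approximate solution} if $Y\in\mcH$, $Y\in\mcD(\partial\vp)$ a.e., $\partial\vp(Y)\in\mcH$, and
\begin{equation}\label{eq:approx}
  Z_t=Z_0-\int_0^t\partial\vp(Y_r)\,dr+\int_0^tB_r(Y_r)\,dW_r
\end{equation}
with $Z_0\in L^2(\Omega,\mcF_0;H)$. By \eqref{eq:growth}, $Z\in L^2(\Omega;C([0,T];H))$. Strong solutions are the case $Z=Y$.

\begin{lemma}\label{lem:stab}
Let $(Z,Y)$ and $(Z',Y')$ be approximate solutions, and put $\delta=\|Z-Y\|_\mcH+\|Z'-Y'\|_\mcH$. Then
\[ \E\sup_{t\le T}\|Z_t-Z'_t\|^2\le C\Big(\E\|Z_0-Z_0'\|^2+\delta^2+\delta\,\|\partial\vp(Y)-\partial\vp(Y')\|_\mcH\Big). \]
\end{lemma}

\begin{proof}
Let $R=Z-Z'$, $a=\partial\vp(Y)-\partial\vp(Y')$ and $b=B(Y)-B(Y')$. Write $Y-Y'=R-Q$, so that $\|Q\|_\mcH\le\delta$. By \eqref{eq:mono} and (A5),
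\[ -(a,R)\le\lambda\|R-Q\|^2+\|a\|\,\|Q\|,\qquad\|b\|_{L_2}^2\le c\|R-Q\|^2. \]
We insert these bounds into It\^o's formula
\[ \|R_t\|^2=\|R_0\|^2+\int_0^t\big(\|b_r\|_{L_2}^2-2(a_r,R_r)\big)\,dr+2\int_0^t(R_r,b_r\,dW_r). \]
Put $u(t)=\E\sup_{r\le t}\|R_r\|^2<\infty$. By the inequalities of Burkholder--Davis--Gundy and Young, the expected supremum of the last term over $[0,t]$ is at most $\frac12u(t)+C\,\E\int_0^t\|b_r\|_{L_2}^2\,dr$. Therefore
\[ u(t)\le C\Big(\E\|R_0\|^2+\delta^2+\delta\|a\|_\mcH+\int_0^tu(r)\,dr\Big), \]
and Gronwall's lemma applies.
\end{proof}

Now let $X_0$ be as in Theorem \ref{thm:main}, so that $\Gamma:=\E\psi(X_0)+F<\infty$. Take $h=T/m\le1/(2\lambda^2)$ with $m\in\N$, and let $t_j=jh$. Starting from $Z_0=X_0$, define $Y$ and $Z$ successively on the intervals of the grid by
\[ y_j:=J_hZ_{t_j},\qquad Y_t:=y_j\quad\text{for }t\in[t_j,t_{j+1}), \]
and by \eqref{eq:approx}. Because $Z_{t_j}=y_j+h\partial\vp(y_j)$, this means
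\begin{equation}\label{eq:scheme}
  Z_t=y_j+(t_{j+1}-t)\,\partial\vp(y_j)+\int_{t_j}^tB_r(y_j)\,dW_r,\qquad t\in[t_j,t_{j+1}].
\end{equation}
At $t=t_{j+1}$ the middle term vanishes. Thus $Z_{t_{j+1}}$ arises from $Z_{t_j}$ by one drift step and one noise step.

\begin{lemma}\label{lem:apriori}
The pair $(Z,Y)$ is a well-defined approximate solution, and
\[ \max_{j\le m}\E\psi(Z_{t_j})+\|\partial\vp(Y)\|_\mcH^2\le C\Gamma,\qquad\|Z-Y\|_\mcH^2\le C\Gamma h. \]
\end{lemma}

\begin{proof}
Let $u_j=\E\psi(Z_{t_j})$, $d_j=\frac h2\E\|\partial\vp(y_j)\|^2$ and $F_j=\E\int_{t_j}^{t_{j+1}}f_r\,dr$. Suppose that $Z$ is defined up to time $t_j$ and that $u_j<\infty$. Lemma \ref{lem:drift} gives
\[ \E\psi(y_j)+d_j\le e^{2\lambda^2h}u_j. \]
By \eqref{eq:NB}, the integral in \eqref{eq:scheme} is then defined, and Lemma \ref{lem:noise} gives
\[ u_{j+1}\le e^{Kh}\big((1+K^2h)\,\E\psi(y_j)+K^2F_j\big). \]
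With $\kappa=K+K^2+2\lambda^2$, the two bounds combine to $u_{j+1}+d_j\le e^{\kappa h}(u_j+K^2F_j)$. By induction,
\[ u_j+\sum_{i<j}d_i\le e^{\kappa t_j}\Big(u_0+K^2\sum_{i<j}F_i\Big)\le C\Gamma,\qquad j\le m. \]
This is the first estimate, since $\|\partial\vp(Y)\|_\mcH^2=2\sum_jd_j$. It also shows that $\E\psi(y_j)\le C\Gamma$, whence $Y\in\mcH$. Finally, for $t\in[t_j,t_{j+1})$, \eqref{eq:scheme}, It\^o's isometry and \eqref{eq:NB} yield
\[ \E\|Z_t-Y_t\|^2\le4hd_j+4K\big(F_j+h\,\E\psi(y_j)\big). \]
Integrating in $t$ and summing over $j$ proves the second estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:stab} with $\delta=0$ is \eqref{eq:lip}, and uniqueness follows.

For existence, denote the pair just constructed by $(Z^h,Y^h)$. Lemmas \ref{lem:stab} and \ref{lem:apriori} give
\begin{equation}\label{eq:cauchy}
  \E\sup_{t\le T}\|Z^h_t-Z^{h'}_t\|^2\le C\Gamma\big(\sqrt h+\sqrt{h'}\big).
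\end{equation}
So $Z^h$ converges in $L^2(\Omega;C([0,T];H))$ to an adapted process $X$, and $Y^h\to X$ in $\mcH$. Fix $t$, and let $t^h$ be the last grid point not exceeding $t$. Then $Z^h_{t^h}\to X_t$ in probability, so lower semicontinuity and Fatou's lemma give
\begin{equation}\label{eq:psiX}
  \sup_{t\le T}\E\psi(X_t)\le C\Gamma.
\end{equation}
In particular $X\in V$ a.e., and (A5) shows that $B(Y^h)\to B(X)$ in $L^2([0,T]\times\Omega;L_2)$. Along a subsequence, $\partial\vp(Y^h)$ converges weakly in $\mcH$ to some $\eta$ with $\|\eta\|_\mcH^2\le C\Gamma$. Taking weak limits in $L^2(\Omega;H)$ in \eqref{eq:approx}, we obtain
\[ X_t=X_0-\int_0^t\eta_r\,dr+\int_0^tB_r(X_r)\,dW_r \]
almost surely for each $t$. By continuity this holds almost surely for all $t$.

To identify $\eta$, take $\tau=1/(2\lambda)$ and $v=J_\tau(X+\tau\eta)\in\mcH$. Then $\partial\vp(v)=\eta+2\lambda(X-v)\in\mcH$. By \eqref{eq:mono}, along the subsequence,
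\[ 0\le\big(\partial\vp(Y^h)-\partial\vp(v),\,Y^h-v\big)_\mcH+\lambda\|Y^h-v\|_\mcH^2\ \longrightarrow\ -\lambda\|X-v\|_\mcH^2. \]
Hence $X=v\in\mcD(\partial\vp)$ and $\partial\vp(X)=\eta$ a.e., so $X$ is a strong solution. Estimate \eqref{eq:energy} follows from \eqref{eq:psi}, \eqref{eq:psiX} and the bound on $\eta$.
\end{proof}

\section{Limit solutions}\label{sec:limit}

\subsection{Proof of Theorem \ref{thm:limit}}

Let $P_n$ be the orthogonal projection onto $H_n$, and put $X_0^n=\mathbf 1_{\{\|X_0\|\le n\}}P_nX_0$. Then $X_0^n\to X_0$ in $L^2(\Omega;H)$. Each $\vp(X_0^n)$ is bounded, because $\vp$ is continuous on $H_n$. By \eqref{eq:lip}, the strong solutions starting from $X_0^n$ form a Cauchy sequence, whose limit is a limit solution starting from $X_0$. Inequality \eqref{eq:lip} passes to limits of arbitrary sequences of strong solutions, and uniqueness follows. \qed

\subsection{Regularity of limit solutions (proof of Theorem \ref{thm:reg})}

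Let $X^n\to X$ be strong solutions. For $v\in\mcD(\partial\vp)$, the subgradient inequality gives $(\partial\vp(v),v)\ge\psi(v)-\psi(0)-\lambda\|v\|^2$. It\^o's formula for $\|\cdot\|^2$ and \eqref{eq:growth} therefore imply
\[ \E\|X^n_t\|^2+2\,\E\int_0^t\psi(X_r^n)\,dr\le\E\|X_0^n\|^2+C\,\E\int_0^t\big(1+f_r+\|X_r^n\|^2\big)\,dr. \]
Applying Gronwall's lemma, and then Fatou's lemma as $n\to\infty$, we get
\begin{equation}\label{eq:L1}
  \int_0^T\E\psi(X_s)\,ds\le C\big(1+\E\|X_0\|^2+F\big).
\end{equation}

Thus $\E\psi(X_s)<\infty$ for almost every $s\in(0,T)$. Fix such an $s$. After a shift of time, Theorem \ref{thm:main} holds on $[s,T]$, with constants independent of $s$. It provides a strong solution $\tilde X$ on $[s,T]$ with $\tilde X_s=X_s$. By \eqref{eq:lip}, $X^n\to\tilde X$ on $[s,T]$, so $X=\tilde X$ there. Since $s$ can be taken arbitrarily small, $X$ is a strong solution on $(0,T]$. Moreover, by \eqref{eq:energy} and \eqref{eq:psi},
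\[ \E\int_s^T\|\partial\vp(X_t)\|^2\,dt\le C\big(\E\psi(X_s)+F\big)\qquad\text{for almost every }s. \]
Integrate over $s\in(0,T)$. By Fubini's theorem the left-hand side becomes $\E\int_0^Tt\,\|\partial\vp(X_t)\|^2\,dt$. Together with \eqref{eq:L1} and \eqref{eq:psi}, this proves the asserted estimate.

Finally, let $X'$ be another strong solution on $(0,T]$ starting from $X_0$. Then \eqref{eq:lip} on $[s,T]$ gives
\[ \E\sup_{s\le t\le T}\|X_t-X_t'\|^2\le C\,\E\|X_s-X_s'\|^2. \]
The right-hand side tends to $0$ as $s\downarrow0$, by dominated convergence. Hence $X=X'$. \qed

\section{Applications}\label{sec:appl}

As no hypothesis has been added, Theorems \ref{thm:main}, \ref{thm:limit} and \ref{thm:reg} cover the porous media, reaction diffusion and $p$-Laplace equations for which the hypotheses are checked in \cite[Section 5]{G12}. The proof also supplies an error bound for the time discretization of these equations. For initial conditions of finite expected energy, letting $h'\to0$ in \eqref{eq:cauchy} gives
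\[ \E\sup_{t\le T}\|Z^h_t-X_t\|^2\le C\Gamma\sqrt h. \]
This is strong order $1/4$, the order obtained in \cite{EKKL22} for the backward Euler method applied to multi-valued equations in finite dimensions.

For example, consider the porous medium equation on a smooth bounded domain $\mcO$, with $H=H^{-1}(\mcO)$ and $\vp(v)=\frac1{p+1}\int_\mcO|v|^{p+1}$, $p\ge1$. The drift step is then the elliptic problem
\[ y-h\Delta(|y|^{p-1}y)=z,\qquad |y|^{p-1}y\in H_0^1(\mcO). \]
For noise satisfying (A5) and (A6), Theorem \ref{thm:reg} recovers Gess's regularity statement $t^{1/2}|X_t|^{p-1}X_t\in L^2([0,T]\times\Omega;H^1_0(\mcO))$.

\end{document}
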